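\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}
\title{Convergence of the Promotion Markov Chain\\ for Arbitrary Posets and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The promotion Markov chain of Ayyer, Klee, and Schilling extends the Tsetlin library from permutations to the linear extensions of a poset of size $n$. Its rate of convergence has been estimated for some posets built from rooted forests and, recently, for all posets when the transition probabilities $x_1,\ldots,x_n$ are equal. We treat all posets and all probabilities. We show that each step contracts relative entropy by the factor $1-p$, where $p=\min_i x_i$, and that the mixing time is at most $(1+o(1))p^{-1}\log n$, which is best possible. We then remove the dependence on $p$: a second chain, built from the same swaps and with the same stationary distribution, mixes in $O(n\log n)$ steps for every poset and all probabilities. This comes from an entropy inequality valid for every convex corner, which also allows any unconditional convex body to be sampled with $O(n\log^2 n)$ membership queries.
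\end{abstract}

\noindent{\bf Keywords: extended promotion, linear extension, Tsetlin library, mixing time, relative entropy, convex corner}

\section{Introduction}\label{S:intro}

The subject of this paper is the rate at which the promotion Markov chain approaches its stationary distribution. The chain was defined by Ayyer, Klee, and Schilling~\cite{AKSa} on the set $\LL(P)$ of linear extensions of a poset $P$ of size $n$. At each step an element $v$ of $P$ is selected with probability $x_v$, called its weight, and Sch\"utzenberger's promotion is started at that element. Our goal is to find out how long the chain can take to mix when nothing is assumed about the poset or the weights.

When $P$ is an antichain, promotion carries the selected element to the end of the word, and the chain is the Tsetlin library~\cite{Tse}. Its stationary distribution goes back to Hendricks~\cite{Hen}, and its convergence was analyzed by Fill~\cite{Fil}. The exact formulas known in this case were later explained by the structure of the monoid generated by the moves~\cite{BHR,BD,Bro,ASST}. The same approach gives the eigenvalues of the promotion chain and a bound on its mixing time when $P$ is a rooted forest~\cite{AKSa,AKSb}. Poznanovi\'c and Stasikelis~\cite{PS} found the eigenvalues for a larger class of posets. For an ordinal sum of a forest and a ladder they also proved a mixing bound of order $n/p$, where $p$ is the smallest weight. These convergence proofs wait until the product of the moves is a constant map, and they use the shape of the poset to control this time. Rhodes and Schilling~\cite{RS} applied semigroup methods to all posets, but for a chain with different moves.

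A geometric approach was found recently by Wang~\cite{Wan}. Using optimal transport on the order polytope, Wang proved that with equal weights the promotion chain mixes in $O(n\log n)$ steps on every poset, and so settled the mixing conjecture of Ayyer, Schilling, and Thi\'ery~\cite{AST} for the related random-to-random shuffle. With equal weights the stationary distribution is uniform. With unequal weights it is a Plackett--Luce distribution conditioned on a partial order, which also arises in the statistics of rankings~\cite{LZLLX}. To our knowledge, no polynomial bound in $n$ and $1/p$ was known for the promotion chain in this generality.

We prove that for all posets and weights the chain contracts relative entropy by the factor $1-p$ (Theorem~\ref{contraction}), and we determine its worst-case mixing time, including the leading constant (Theorem~\ref{mixing}). This time grows without bound as $p\to0$, but the slowdown is not inherent in the stationary distribution. We give a second chain with the same stationary distribution that mixes in $O(n\log n)$ steps whatever the weights are (Theorem~\ref{insertion}). Behind it is a contraction theorem for arbitrary convex corners (Theorem~\ref{corner}). The cube gives Wang's theorem, a simplex gives our second chain, and the case of an antichain gives a sampler for every unconditional convex body with a nearly linear number of queries (Theorem~\ref{sampler}).

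The paper is organized as follows. Section~\ref{S:background} contains the definitions and the statements of the results. In Section~\ref{S:cone} we describe promotion by paths in a cone and prove the transport lemmas used later. Theorem~\ref{contraction} is proved in Section~\ref{S:proof} and the mixing bounds in Section~\ref{S:rates}. Section~\ref{S:corners} deals with convex corners and their two applications. In Section~\ref{S:other} we discuss how far our bound on the eigenvalues could be improved.

\section{Background and main results}\label{S:background}

Throughout, $P$ is a poset on $[n]=\{1,\ldots,n\}$ with $n\ge2$, labeled naturally, so that $u\prec v$ implies $u<v$. We write a linear extension as a word $\pi=\pi_1\cdots\pi_n$. For $1\le j<n$, the involution $\tau_j$ of $\LL(P)$ exchanges $\pi_j$ and $\pi_{j+1}$ if they are incomparable, and fixes $\pi$ otherwise. The \emph{extended promotion operators} are
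\[\partial_j=\tau_{n-1}\cdots\tau_{j+1}\tau_j,\qquad 1\le j\le n,\]
where $\tau_j$ acts first and $\partial_n$ is the identity. For $v\in P$, put $\hat\partial_v\pi=\partial_j\pi$, where $j$ is the position of $v$ in $\pi$.

Fix positive weights $x_1,\ldots,x_n$ with sum $1$ and let $p=\min_v x_v$. The \emph{promotion Markov chain} moves from $\pi$ to $\hat\partial_v\pi$ with probability $x_v$. We denote its row stochastic transition matrix by $M$. We also write $x(I)=\sum_{v\in I}x_v$ and $X_k(\pi)=x_{\pi_1}+\cdots+x_{\pi_k}$.

\begin{exa}\label{running}
Let $P$ have the covering relations $1\prec2\prec3$ and $1\prec4$. Then $\LL(P)=\{1234,1243,1423\}$ and, in this order,
\[M=\begin{pmatrix}x_4&x_1+x_2+x_3&0\\ x_4&x_3&x_1+x_2\\ x_1+x_4&0&x_2+x_3\end{pmatrix}.\]
The eigenvalues are $1$ and the roots of $\lambda^2+(x_1-x_3)\lambda+x_1(x_1+x_2)$. So already for $n=4$ they need not be linear in the weights, or even real.
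\end{exa}

\begin{thm}[\cite{AKSa}]\label{stationary}
The promotion Markov chain is irreducible and aperiodic. Its stationary distribution is
\[w(\pi)=Z_P\prod_{k=1}^n\frac1{X_k(\pi)},\]
where $Z_P$ is a normalizing constant.
\end{thm}

Let $d(t)=\max_\pi\|M^t(\pi,\cdot)-w\|_{TV}$. For $0<\eps<1$, the \emph{mixing time} $\tmix(\eps)$ is the least $t$ with $d(t)\le\eps$. The \emph{relative entropy} of probability measures is $\KL\nu\mu=\int\log(d\nu/d\mu)\,d\nu$, with natural logarithms. We use its standard properties: it is convex, it is lower semicontinuous in total variation, it does not increase when one Markov kernel is applied to both arguments, and it satisfies Pinsker's inequality $2\|\nu-\mu\|_{TV}^2\le\KL\nu\mu$.

The two earlier results closest to ours are the following. Here a \emph{ladder} is an ordinal sum of antichains of size one or two.

\begin{thm}[\cite{PS}]
If $P$ is the ordinal sum of a rooted forest and a ladder, then
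\[d(t)\le\exp\left(-\frac{(tp-(n-1))^2}{2tp}\right)\qquad\text{for }t\ge(n-1)/p.\]
\end{thm}

\begin{thm}[\cite{Wan}]\label{wang}
If $x_1=\cdots=x_n=1/n$, then $\KL{\nu M}w\le(1-1/n)\KL\nu w$ for every poset $P$ and every distribution $\nu$ on $\LL(P)$.
\end{thm}

Wang also allows unequal probabilities attached to the positions $j$ rather than to the elements $v$. That is a different chain, whose stationary distribution is still uniform. Our first result covers the promotion Markov chain in full.

\begin{thm}\label{contraction}
For every poset $P$, all weights, and every distribution $\nu$ on $\LL(P)$,
\[\KL{\nu M}w\le(1-p)\,\KL\nu w.\]
Every eigenvalue $\lambda\ne1$ of $M$ satisfies $|\lambda|\le\sqrt{1-p}$.
\end{thm}

\begin{thm}\label{mixing}
\begin{enumerate}[(a)]
\item For every poset $P$ and all weights,
\[\tmix(\eps)\le\frac1p\Bigl(\log n+\log\log n+2\log\frac1\eps+3\Bigr).\]
\item Suppose that $P$ is a disjoint union $A+B+P'$, where $1\le m=|A|\le|B|$ and all elements of $A$ and $B$ have weight $p$. Then
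\[d(t)\ge1-\frac6{m(1-p)^t}.\]
\end{enumerate}
\end{thm}

If $n\to\infty$ and $\log m\sim\log n$, the two parts give $\tmix(\eps)\sim p^{-1}\log n$ for each fixed $\eps$. In other words, the chain has a cutoff at that time, whatever the posets $A$, $B$, $P'$ are. Such examples exist for every $p\le1/n$, since a single element of $P'$ can take the excess weight. So the leading term in (a) cannot be lowered.

To avoid the factor $1/p$, we use the swaps $\tau_j$ in the opposite order and stop at a random place. One step of the \emph{insertion chain} from $\pi$ is the following.
\begin{enumerate}[(1)]
\item Choose $j\in[n]$ uniformly.
\item With probability $x_{\pi_j}/X_j(\pi)$, stop. Otherwise replace $\pi$ by $\tau_{j-1}\pi$, replace $j$ by $j-1$, and repeat (2).
\end{enumerate}
The procedure stops at the latest when $j=1$. Let $R$ be its transition matrix.

\begin{thm}\label{insertion}
For every poset $P$ and all weights, $wR=w$ and
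\[\KL{\nu R}w\le\Bigl(1-\frac1n\Bigr)\KL\nu w\]
for every distribution $\nu$ on $\LL(P)$. If $\eps\le1/2$, then from every initial state the insertion chain is within total variation distance $\eps$ of $w$ after $\lceil6n\log(n/\eps)\rceil$ steps.
\end{thm}

A step takes $O(n)$ arithmetic operations, coin tosses, and comparisons in $P$. Thus $w$ can be sampled with $O(n^2\log(n/\eps))$ such operations. This matches the bound of~\cite{Wan} for the uniform distribution.

A \emph{convex corner} is a compact convex set $K\subset[0,\infty)^n$ with nonempty interior such that $0\le y\le y'\in K$ implies $y\in K$, the inequalities being coordinatewise. Let $e_1,\ldots,e_n$ be the standard basis. Once the length of each axis segment in $K$ is known up to a factor of two, we can rescale the coordinates so that $e_1,\ldots,e_n\in K\subseteq[0,2]^n$.

\begin{thm}\label{sampler}
Let $K$ be a convex corner with $e_1,\ldots,e_n\in K\subseteq[0,2]^n$, and let $\eps\le1/2$. A point within total variation distance $\eps$ of the uniform distribution on $K$ can be generated using real arithmetic and $O(n\log^2(n/\eps))$ queries of the form ``is $y\in K$?''.
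\end{thm}

A convex body is \emph{unconditional} if it is invariant under changes of sign of the coordinates. Its nonnegative part is then a convex corner, so adding random signs extends Theorem~\ref{sampler} to these bodies. For comparison, the best bound known to us for general convex bodies is $n^{5/2}$ queries up to logarithmic factors; see~\cite{LPST}, which builds on work of Kook and Vempala.

The proofs start from two earlier ideas. The first is Wang's representation of promotion by reflected coordinate paths, along which a transport map is monotone~\cite{Wan}. The second is the use of triangular transport maps to prove entropy contraction, due to Ascolani, Lavenant, and Zanella~\cite{ALZ} for the Gibbs sampler and extended to nonuniform scans by Power~\cite{Pow}. Two things are new. With unequal weights the stationary measure on a path decays at a rate that changes at every turn. For Theorem~\ref{contraction} we find a test function whose integral along the path telescopes in spite of this. For Theorems~\ref{insertion} and~\ref{sampler} we do not estimate one path at a time. We group the paths that leave a convex set through the same boundary point, and we bound their total contribution by the supporting hyperplane there.

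\section{Promotion on the order cone}\label{S:cone}

The \emph{order cone} of $P$ is the open convex set
\[\CC=\{y\in(0,\infty)^n: y_u>y_v\text{ whenever }u\prec v\}.\]
A point is \emph{generic} if its coordinates are distinct. For generic $y\in\CC$, listing the elements of $P$ by decreasing coordinate gives a linear extension $\pi(y)$. The points with $\pi(y)=\pi$ form the \emph{chamber} $\CC_\pi$. With the convention $y_{\pi_{n+1}}=0$,
\begin{equation}\label{spacings}
\ip xy=\sum_{k=1}^nX_k(\pi)\,(y_{\pi_k}-y_{\pi_{k+1}}).
\end{equation}
Therefore the density $\mu(y)=Z_Pe^{-\ip xy}$ on $\CC$ gives mass $w(\pi)$ to $\CC_\pi$. It describes independent exponential variables of rates $x_v$, conditioned to lie in $\CC$.

We now recall the paths of~\cite[Section 2]{Wan}, adapted to the cone. Let $\Delta$ be the set of vectors $b$ with $b_1>\cdots>b_{n-1}>0$, and put $b_0=\infty$ and $b_n=0$. For $\sigma\in\LL(P)$ let $\sigma^{(j)}=\partial_j^{-1}\sigma$, so that $\sigma^{(n)}=\sigma$ and $\sigma^{(j)}=\tau_j\sigma^{(j+1)}$. The \emph{path} $\gamma$ of the pair $(\sigma,b)$ has $n$ pieces. On the $j$-th piece $b_j<s<b_{j-1}$, and $\gamma(s)$ is the point in the chamber of $\sigma^{(j)}$ whose coordinates, in decreasing order, are
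\[b_1,\ldots,b_{j-1},s,b_j,\ldots,b_{n-1}.\]
The element with coordinate $s$ is $v(s)=\sigma^{(j)}_j$. We call it the \emph{active} element. The velocity of the path is $e_{v(s)}$.

\begin{exa}
In Example~\ref{running} take $\sigma=1234$. Then $\sigma^{(3)}=1243$ and $\sigma^{(2)}=\sigma^{(1)}=1423$. The path is $\gamma(s)=(b_1,b_2,b_3,s)$ for $s<b_1$ and $\gamma(s)=(s,b_2,b_3,b_1)$ for $s>b_1$. The active element changes once, from $4$ to $1$.
\end{exa}

\begin{lem}\label{paths}
\begin{enumerate}[(a)]
\item Every path extends continuously to $[0,\infty)$. If the active element is $v$ just before $s=b_j$ and $u$ just after, then $u\preceq v$.
\item For generic $y\in\CC$ and $v\in P$, there is exactly one triple $(\sigma,b,s)$ with $\gamma(s)=y$ and $v(s)=v$. It has $\sigma=\hat\partial_v\pi(y)$ and $s=y_v$. For every measurable $F\ge0$,
\begin{equation}\label{foliation}
\sum_{v\in P}\int_\CC F(y,v)\,dy=\sum_{\sigma\in\LL(P)}\int_\Delta\int_0^\infty F(\gamma(s),v(s))\,ds\,db.
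\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The words $\sigma^{(j+1)}$ and $\sigma^{(j)}$ differ at most by an exchange of the letters in positions $j$ and $j+1$. As $s\to b_j$ from either side, both of these letters get the coordinate $b_j$, so the two limits agree. If the letters are exchanged, then $u=v$. If not, they are comparable and $u$ precedes $v$, so $u\prec v$.

(b) Let $j$ be the position of $v$ in $\pi(y)$. We must have $\sigma^{(j)}=\pi(y)$ and $s=y_v$, and $b$ must list the other coordinates of $y$ in decreasing order. This determines the triple. For fixed $\pi(y)$ and $v$, the map $y\mapsto(b,s)$ permutes coordinates, which gives~\eqref{foliation}.
\end{proof}

The next lemma is the triangular map of Knothe~\cite{Kno} and Rosenblatt~\cite{Ros}. We include the construction because we need the map at every point and for discontinuous densities.

\begin{lem}\label{knothe}
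Let $\Omega\subseteq\CC$ be open and convex. Let $\beta$ be a probability density that is positive exactly on $\Omega$ and satisfies $\beta(y)\le c^{-1}e^{-c(y_1+\cdots+y_n)}$ for some $c>0$. Let $f$ be a Borel function on $\Omega$, bounded away from $0$ and $\infty$, with $\int f\beta=1$. There are a map $T:\Omega\to\Omega$ and positive functions $J_1,\ldots,J_n$ on $\Omega$ with the following properties.
\begin{enumerate}[(a)]
\item $T_v(y)$ depends only on $y_1,\ldots,y_v$ and is strictly increasing in $y_v$.
\item On each segment in $\Omega$ parallel to $e_v$, the function $T_v$ is absolutely continuous with derivative $J_v$.
\item $\prod_vJ_v(y)=f(y)\beta(y)/\beta(T(y))$.
\item The functions $T_v$ and $\log J_v$ are integrable with respect to $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha=f\beta$. Write $y_{\le k}=(y_1,\ldots,y_k)$ and let $\alpha_k,\beta_k$ be the marginal densities of these coordinates, with $\alpha_0=\beta_0=1$. They are finite everywhere, and they are positive exactly on the projection $\Omega_k$ of $\Omega$, which is open and convex. Hence, above each point of $\Omega_{k-1}$, the conditional densities $\alpha_k/\alpha_{k-1}$ and $\beta_k/\beta_{k-1}$ are positive exactly on an open interval. Their distribution functions are continuous increasing bijections from that interval to $(0,1)$.

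Suppose that $T_{\le k-1}:\Omega_{k-1}\to\Omega_{k-1}$ has been defined. Let $y_k\mapsto T_k$ be the increasing bijection that carries the conditional density of $\alpha$ above $y_{\le k-1}$ to the conditional density of $\beta$ above $T_{\le k-1}$. By induction, $T$ maps $\Omega$ to $\Omega$, satisfies (a), and carries $\alpha$ to $\beta$. Define
\[J_k(y)=\frac{\alpha_k(y_{\le k})}{\alpha_{k-1}(y_{\le k-1})}\cdot\frac{\beta_{k-1}(T_{\le k-1})}{\beta_k(T_{\le k})}.\]
Integrating $J_k$ over an interval of values of $y_k$ amounts to integrating the reciprocal of the conditional density of $\beta$ against that same density, over the image interval. The result is the length of the image, which proves (b). The product in (c) telescopes.

The marginals are bounded and decay exponentially, so $\int\alpha_k|\log\alpha_k|$, $\int\beta_k|\log\beta_k|$, and $\int y_v\beta$ are finite. Since $T$ carries $\alpha$ to $\beta$, the functions in (d) are integrable with respect to $\alpha$, and therefore with respect to $\beta$.
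\end{proof}

\begin{lem}\label{monotone}
Let $T$ be as in Lemma~\ref{knothe}, and suppose that the pieces of a path lie in $\Omega$ for $0<s<\ell$, where $\ell\le\infty$. Then
\[S(s)=T_{v(s)}(\gamma(s)),\qquad s\in(0,\ell)\setminus\{b_1,\ldots,b_{n-1}\},\]
is positive and increasing. On each piece it is locally absolutely continuous with derivative $J_{v(s)}(\gamma(s))$.
\end{lem}

\begin{proof}
By Lemma~\ref{knothe}, we only need to compare consecutive pieces. Take $s'<b_j<s''$ on these pieces, and let $v=v(s')$, $u=v(s'')$, $y'=\gamma(s')$, and $y''=\gamma(s'')$. We have $u\preceq v$, and hence $u\le v$. The points $y'$ and $y''$ agree outside the coordinates $u$ and $v$, and $y'_u<y''_u$. Thus
\[S(s')=T_v(y')\le T_u(y')<T_u(y'')=S(s''),\]
where the first inequality holds because $T(y')\in\CC$, and the second by Lemma~\ref{knothe}(a).
\end{proof}

Finally, we need a form of the Gibbs variational principle. It gives a lower bound for the relative entropy lost under a map.

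\begin{lem}\label{gibbs}
Let $\Lambda$ be a probability measure, and let $\kappa$ be its image under a measurable map $\Phi$. Let $f$ be a probability density with respect to $\Lambda$, bounded away from $0$ and $\infty$, and let $g\kappa$ be the image of $f\Lambda$. Suppose that $\psi$ is integrable and that
\begin{equation}\label{test}
\int e^\psi\,h(\Phi)\,d\Lambda\le\int h\,d\kappa\qquad\text{for all measurable }h\ge0.
\end{equation}
Then $\KL{f\Lambda}\Lambda-\KL{g\kappa}\kappa\ge\int\psi f\,d\Lambda$.
\end{lem}

\begin{proof}
The function $g$ has the same bounds as $f$, and $\KL{g\kappa}\kappa=\int f\log g(\Phi)\,d\Lambda$. Since $\log r\le r-1$,
\[\int f\log\frac{e^\psi g(\Phi)}f\,d\Lambda\le\int e^\psi g(\Phi)\,d\Lambda-1\le0.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{contraction}}\label{S:proof}

By continuity we may assume that $\nu$ is positive. Let $f=\nu(\pi)/w(\pi)$ on $\CC_\pi$, and let $f=1$ at the points that are not generic. On $\CC\times P$ consider
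\[\Lambda(dy,v)=x_v\,\mu(y)\,dy,\qquad\Phi(y,v)=\hat\partial_v\pi(y).\]
The images of $\Lambda$ and $f\Lambda$ under $\Phi$ are $wM=w$ and $\nu M$, and $\KL{f\Lambda}\Lambda=\KL\nu w$. Take $T$ and $J_v$ from Lemma~\ref{knothe}, with $\Omega=\CC$ and $\beta=\mu$, and set
\[\psi(y,v)=\frac p{x_v}\log J_v(y)-p\,\bigl(T_v(y)-y_v\bigr).\]
Lemma~\ref{knothe}(c) says that $\sum_v\log J_v(y)=\log f(y)+\ip x{T(y)-y}$. Therefore
\begin{equation}\label{gain}
\int\psi f\,d\Lambda=p\int f\log f\,d\mu=p\,\KL\nu w.
\end{equation}

It remains to check~\eqref{test}. Fix a path $(\sigma,b)$ and let
\[z(s)=\ip x{\gamma(s)},\qquad Q(s)=z(s)+p\,\bigl(S(s)-s\bigr).\]
We abbreviate $v=v(s)$ and $J=J_v(\gamma(s))$. By Lemma~\ref{monotone}, $Q'=x_v-p+pJ>0$ almost everywhere on each piece, the jumps of $Q$ between pieces are nonnegative, and $Q(0+)\ge z(0)$. Since $p/x_v\le1$, the inequality of arithmetic and geometric means gives $x_vJ^{p/x_v}\le x_v-p+pJ$. Recalling that $\gamma(s)_v=s$, we obtain
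\[\int_0^\infty e^{\psi(\gamma(s),v)}\,x_ve^{-z(s)}\,ds=\int_0^\infty x_vJ^{p/x_v}e^{-Q(s)}\,ds\le\int_0^\infty Q'(s)e^{-Q(s)}\,ds\le e^{-z(0)}.\]
By~\eqref{spacings}, $z(0)=\sum_{k<n}X_k(\sigma)(b_k-b_{k+1})$. So Lemma~\ref{paths}(b) and $X_n(\sigma)=1$ give
\[\int_{\{\Phi=\sigma\}}e^\psi\,d\Lambda\le Z_P\int_\Delta e^{-z(0)}\,db=Z_P\prod_{k<n}\frac1{X_k(\sigma)}=w(\sigma).\]
This is~\eqref{test}. Lemma~\ref{gibbs} and~\eqref{gain} now show that $\KL\nu w-\KL{\nu M}w\ge p\,\KL\nu w$.

For the eigenvalues, let $\xi$ be a real row vector with sum zero, and put $\|\xi\|^2=\sum_\pi|\xi(\pi)|^2/w(\pi)$. As $\delta\to0$ we have $\KL{w+\delta\xi}w=\frac12\delta^2\|\xi\|^2+O(\delta^3)$. Hence $\|\xi M\|^2\le(1-p)\|\xi\|^2$. The same holds for complex $\xi$, by separating real and imaginary parts. A left eigenvector for an eigenvalue $\lambda\ne1$ has sum zero, so $|\lambda|^2\le1-p$. \qed

\section{Convergence rates}\label{S:rates}

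The relative entropy of a point mass is $\log(1/w(\pi))$, and this cannot be bounded in terms of $n$ alone. We show first that $\lceil1/p\rceil$ steps bring it down to $O(n\log n)$.

We use the sliding description of promotion~\cite{AKSb}. Encode $\pi$ by placing increasing labels on the elements $\pi_1,\ldots,\pi_n$. Let $v_0=v$, and let $v_{i+1}$ be the first letter to the right of $v_i$ in $\pi$ with $v_i\prec v_{i+1}$, for as long as there is one. This gives a chain $v_0\prec\cdots\prec v_r$. To apply $\hat\partial_v$, erase the label on $v_0$, move the label on each $v_{i+1}$ to $v_i$, and give $v_r$ a new label larger than all those used before. In particular, only the labels on elements $u\succeq v$ can change, the label on an element never decreases, and the label on $v$ increases strictly.

\begin{lem}\label{burnin}
If $t\ge1/p$, then $\KL{M^t(\pi,\cdot)}w\le4n\log n$ for every $\pi\in\LL(P)$.
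\end{lem}

\begin{proof}
Let $\hat x_v=\max\{x_u:u\preceq v\}$. Sort $P$ by increasing $\hat x_v$, breaking ties by the natural labeling. The result is a linear extension $\rho$. Put $m_k=\hat x_{\rho_k}$. Any order ideal of size $k$ contains an element $v$ with $\hat x_v\ge m_k$, and so it contains an element of weight at least $m_k$. Thus $X_k(\sigma)\ge m_k$ for all $\sigma$, which gives $Z_P^{-1}\le n!/\prod_km_k$ and
\begin{equation}\label{logw}
\log\frac1{w(\sigma)}\le\log n!+\sum_{k=1}^n\log\frac{X_k(\sigma)}{m_k}.
\end{equation}

Now let $\sigma$ be the state after $t$ steps. Fix $k$ and let $I=\{\rho_1,\ldots,\rho_k\}$. This is an order ideal with $x(I)\le nm_k$. Fix $u\notin I$. Read the selected elements backwards from time $t$, extending the sequence by further independent selections, until $u$ has appeared $n$ times. Let $Y$ be the number of selections read and $Y'$ the number of them that lie in $I$. Then $\EE Y=n/x_u$ and $\EE Y'=n\,x(I)/x_u$.

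Suppose that $Y\le t$ and $Y'=0$. During the last $Y$ steps no label on $I$ changed, while the label on $u$ increased at least $n$ times. Only $n$ labels were present at the start of this period, so $u$ now carries a label created during it. Hence $u$ follows all of $I$ in $\sigma$. By Markov's inequality, the probability that $u$ is among the first $k$ letters of $\sigma$ is therefore at most $(n/t+n\,x(I))/x_u$. Since $1/t\le p\le m_k$,
\[\EE X_k(\sigma)\le x(I)+(n-1)\Bigl(\frac nt+n\,x(I)\Bigr)\le n^3m_k.\]
By~\eqref{logw} and Jensen's inequality, $\EE\log(1/w(\sigma))\le4n\log n$. This expectation is an upper bound for the relative entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
(a) Lemma~\ref{burnin}, Theorem~\ref{contraction}, and Pinsker's inequality give
\[d(\lceil1/p\rceil+t)^2\le2n\log n\cdot e^{-pt}.\]
Hence $\tmix(\eps)\le p^{-1}\bigl(1+\log(2n\log n/\eps^2)\bigr)+2$. The claim follows because $2\le1/p$ and $\log2<1$.

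(b) Start from a linear extension in which all of $A$ precedes all of $B$. Labels never move between $A$, $B$, and $P'$. Each step erases exactly one label, and each label on $A$ is erased with probability $p$. Let $Y$ be the number of initial labels on $A$ that survive $t$ steps. Its mean is $a=m(1-p)^t$. Its variance is at most $a$, since $(1-2p)^t\le(1-p)^{2t}$. So $Y\ge a/2$ with probability at least $1-4/a$. The surviving labels are smaller than all labels on $B$. On this event, then, at least $a/2$ elements of $A$ precede all of $B$.

Under $\mu$, the coordinates on $A\cup B$ are independent with a common distribution, conditioned on the relations of $A+B$. So under $w$ all interleavings of $A$ and $B$ are equally likely. As $|A|\le|B|$, the probability that at least $a/2$ elements of $A$ precede all of $B$ is at most $2^{-a/2}\le2/a$. Therefore $d(t)\ge1-6/a$.
\end{proof}

\section{Convex corners and the insertion chain}\label{S:corners}

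Let $K$ be a convex corner. Its gauge $\|y\|_K=\min\{r\ge0:y\in rK\}$ on $[0,\infty)^n$ is convex, homogeneous, and nondecreasing in each coordinate. Let
\[\Omega=\{y\in\CC:\|y\|_K<1\},\]
and let $\mu_K$ be the uniform distribution on $\Omega$. Along every path the gauge is continuous and nondecreasing, and it tends to infinity. For generic $y\in\Omega$ and $v\in P$, follow the path through $(y,v)$ in the direction of increasing $s$, and let $\Phi(y,v)$ be the first point at which the gauge equals $1$. We call it the \emph{exit point} of the path.

The \emph{corner chain} $G$ chooses $v\in P$ and $U\in(0,1)$ independently and uniformly, and moves from $y$ to
\[U^{1/n}\,\Phi(y,v).\]
We apply it only to distributions with a density, so points that are not generic can be ignored. If $P$ is an antichain, a step raises one coordinate as far as $K$ allows and then shrinks the point towards the origin.

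\begin{thm}\label{corner}
For every poset $P$ and every convex corner $K$, we have $\mu_KG=\mu_K$. For every distribution $\nu$ with a density on $\Omega$,
\[\KL{\nu G}{\mu_K}\le\Bigl(1-\frac1n\Bigr)\KL\nu{\mu_K}.\]
\end{thm}

When $K$ is the unit cube, every path exits on the piece $s>b_1$. The chamber then changes by $\tau_1\cdots\tau_{j-1}$ with $j$ uniform, which is promotion on the dual poset. So this case contains Theorem~\ref{wang}.

The proof rests on a description of the paths by their exit points. Let $\Sigma$ be the set of generic points $q\in\CC$ with $\|q\|_K=1$ at which the gauge is differentiable. It contains almost all points of gauge $1$ in the closure of $\CC$, with respect to the surface area $dA$. For $q\in\Sigma$, let $\theta(q)$ be the outer unit normal of $K$. Its coordinates are nonnegative, and
\begin{equation}\label{support}
\ip{\theta(q)}y\le\ip{\theta(q)}q\qquad\text{for all }y\in K.
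\end{equation}
For a measurable function $F\ge0$ on $\Omega\times P$ and for $\theta_v(q)>0$, write
\[\overline F(q,v)=\int_0^{q_v}F(\gamma(s),v(s))\,ds,\]
where $\gamma$ is the path through $(q,v)$. The next proof shows that this part of the path lies in $\Omega$.

\begin{lem}\label{exit}
For all measurable $F\ge0$ and $h\ge0$,
\[\sum_{v\in P}\int_\Omega F(y,v)\,h(\Phi(y,v))\,dy=\int_\Sigma h(q)\sum_{v:\,\theta_v(q)>0}\theta_v(q)\,\overline F(q,v)\,dA(q).\]
\end{lem}

\begin{proof}
By~\eqref{foliation}, the left side is an integral over the paths $(\sigma,b)$ that meet $\Omega$. The integrand is the value of $h$ at the exit point times the integral of $F$ up to the exit. The vector $b$ is obtained from the exit point by deleting one coordinate and permuting the others. A set of zero area projects to a null set, so almost all of these paths exit in $\Sigma$.

Let $q\in\Sigma$. The path through $(q,v)$ exits at $q$ if and only if $\|q-\delta e_v\|_K<1$ for small $\delta>0$. By convexity, this happens if and only if $\theta_v(q)>0$. So the pairs $(q,v)$ with $\theta_v(q)>0$ are in bijection with the paths that exit in $\Sigma$. For fixed $\pi(q)$ and $v$, the map $q\mapsto b$ is the projection along $e_v$ followed by a permutation. Thus $db=\theta_v(q)\,dA(q)$, and the formula follows.
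\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
Let $\Lambda$ be the uniform distribution on $\Omega\times P$, and let $\kappa$ be its image under $\Phi$. For $F=1$ we have $\overline F(q,v)=q_v$, so Lemma~\ref{exit} gives
\begin{equation}\label{cone}
d\kappa(q)=\frac{\ip{\theta(q)}q}{n\operatorname{vol}\Omega}\,dA(q).
\end{equation}
The volume element in the coordinates $y=rq$ is $r^{n-1}\ip{\theta(q)}q\,dr\,dA(q)$. Hence, if $q$ has law $\kappa$, then $U^{1/n}q$ is uniform on $\Omega$. This proves $\mu_KG=\mu_K$.

Let $\nu=f\mu_K$, and assume first that $f$ is bounded away from $0$ and $\infty$. Take $T$ and $J_v$ from Lemma~\ref{knothe} with $\beta=\mu_K$, and put $F(y,v)=J_v(y)$ and $\psi=\log F$. Now $\prod_vJ_v=f$, so
\begin{equation}\label{gain2}
\int\psi f\,d\Lambda=\frac1n\KL\nu{\mu_K}.
\end{equation}

Fix $q\in\Sigma$ and write $\theta=\theta(q)$. If $\theta_v>0$, then Lemma~\ref{monotone} gives
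\[\overline F(q,v)\le t_v,\qquad\text{where }t_v=\lim_{\delta\downarrow0}T_v(q-\delta e_v).\]
These limits are taken along different directions, but triangularity lets us compare them. Let $m$ be the largest index with $\theta_m>0$. For small $\delta$ the point $q-\delta e_m$ lies in $\Omega$, and its first $m-1$ coordinates are those of $q$. By Lemma~\ref{knothe}(a), $t_v\le T_v(q-\delta e_m)$ for every $v<m$ with $\theta_v>0$. Since $T$ takes its values in $K$, it follows from~\eqref{support} that
\[\sum_{v:\,\theta_v>0}\theta_v\,\overline F(q,v)\le\lim_{\delta\downarrow0}\ip\theta{T(q-\delta e_m)}\le\ip\theta q.\]
By Lemma~\ref{exit} and~\eqref{cone}, this is condition~\eqref{test}. So Lemma~\ref{gibbs} and~\eqref{gain2} show that the law of the exit point has relative entropy at most $(1-1/n)\KL\nu{\mu_K}$ with respect to $\kappa$. Multiplication by $U^{1/n}$ is a Markov kernel taking $\kappa$ to $\mu_K$, so it does not increase this quantity.

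For a general $f$ of finite relative entropy, normalize the functions $\min(\max(f,1/k),k)$. As $k\to\infty$ they converge to $f$ in $L^1$, and their relative entropies converge by dominated convergence. The inequality passes to the limit by lower semicontinuity.
\end{proof}

The insertion chain is what the corner chain does to the chambers when $K$ is a simplex.

\begin{lem}\label{simplex}
Let $K=\{y\ge0:\ip xy\le1\}$. Then $\mu_K(\CC_\pi)=w(\pi)$. If $y$ is uniform on $\Omega\cap\CC_\pi$, then the chamber after one step of $G$ has the distribution $R(\pi,\cdot)$.
\end{lem}

\begin{proof}
On $\CC_\pi$ put $\xi_k=X_k(\pi)(y_{\pi_k}-y_{\pi_{k+1}})$ for $k\in[n]$, and $\xi_0=1-\ip xy$. By~\eqref{spacings}, the map $y\mapsto(\xi_1,\ldots,\xi_n)$ takes $\Omega\cap\CC_\pi$ onto the standard simplex, with Jacobian $\prod_kX_k(\pi)$. This proves the first claim. It also shows that $(\xi_0,\ldots,\xi_n)$ is distributed as a vector of independent standard exponential variables divided by its sum.

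The position $j$ of the chosen element is uniform. Put $\pi^{(j)}=\pi$ and $\pi^{(k)}=\tau_k\pi^{(k+1)}$ for $k<j$, and let $a_k$ be the weight of the letter $\pi^{(k+1)}_{k+1}$. While $s$ runs from $y_{\pi_{k+1}}$ to $y_{\pi_k}$, the path is in the chamber of $\pi^{(k+1)}$, and $\ip x{\gamma(s)}$ increases by $a_k\xi_k/X_k(\pi)$. So, for $i\le j$, the path reaches its $i$-th piece before exiting with probability
\[\Pr\Bigl(\,\sum_{k=i}^{j-1}\frac{a_k\xi_k}{X_k(\pi)}<\xi_0\Bigr)=\prod_{k=i}^{j-1}\frac{X_k(\pi)}{X_k(\pi)+a_k}=\prod_{k=i}^{j-1}\Bigl(1-\frac{a_k}{X_{k+1}(\pi^{(k+1)})}\Bigr).\]
The last equality holds because $\pi^{(k+1)}$ and $\pi$ have the same first $k$ letters. This is the probability that the insertion procedure started at $j$ reaches $i$. Multiplication by $U^{1/n}$ does not change the chamber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{insertion}]
Let $K$ be the simplex above, and let $\tilde\nu$ have density $\nu(\pi)/w(\pi)$ with respect to $\mu_K$ on each chamber. By Lemma~\ref{simplex}, the chamber of a point with law $\tilde\nu G$ has law $\nu R$. Theorem~\ref{corner} gives $wR=w$ and
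\[\KL{\nu R}w\le\KL{\tilde\nu G}{\mu_K}\le\Bigl(1-\frac1n\Bigr)\KL{\tilde\nu}{\mu_K}=\Bigl(1-\frac1n\Bigr)\KL\nu w.\]

To get a mixing bound that does not involve the weights, we compress them. Put $L=n/\eps\ge4$, $t=\lceil6n\log L\rceil$, and $r=L^7$. List the weights in increasing order, and cut the list into blocks wherever the ratio of consecutive weights exceeds $r$. Rescale the blocks so that the ratio at each cut is exactly $r$ and the total is $1$. Call the new weights $x'$, and define $p'$, $w'$, and $R'$ from them.

Let $v\in I\subseteq P$, and let $B$ be the highest block that meets $I$. If $v\notin B$, then $x_v/x(I)$ and $x'_v/x'(I)$ both lie in $[0,1/r]$. If $v\in B$, they both lie in $[c-n/r,c]$, where $c=x_v/x(I\cap B)=x'_v/x'(I\cap B)$. So the stopping probabilities of the two chains differ by at most $n/r$. In $t$ steps at most $tn$ coins are tossed. Coupling them gives, for every $\pi$,
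\[\|R^t(\pi,\cdot)-(R')^t(\pi,\cdot)\|_{TV}\le\frac{tn^2}r\le\frac{7\eps^3\log L}{L^4}\le\frac\eps4.\]
On the other hand, $p'\ge1/(nr^{n-1})\ge r^{-n}$, so $w'(\pi)\ge(p')^n/n!\ge r^{-2n^2}$. The contraction for $R'$ and Pinsker's inequality give
\[\|(R')^t(\pi,\cdot)-w'\|_{TV}^2\le n^2\log r\cdot e^{-t/n}\le\frac{7\eps^2\log L}{L^4}\le\frac{\eps^2}{16}.\]
Thus every row of $R^t$ is within $\eps/2$ of $w'$. So is $w=wR^t$, which is an average of these rows. Hence every row is within $\eps$ of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sampler}]
Let $P$ be an antichain. Start from a uniform point of $[0,1/(2n)]^n$. This cube lies in $\frac12K$, so the initial relative entropy is at most $n\log(4n)$. Put
\[\eta=\frac{\eps^2}{8n^2},\qquad t=\Bigl\lceil n\log\frac{4n\log(4n)}{\eps^2}\Bigr\rceil.\]
Run $t$ steps of $G$, and after each step multiply the coordinates by independent uniform numbers from $[1-\eta,1]$. For fixed multipliers, this linear map sends $\Omega$ into itself and raises the relative entropy by at most $-n\log(1-\eta)\le2n\eta$. By convexity the same is true for random multipliers. By Theorem~\ref{corner}, the final relative entropy is at most
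\[e^{-t/n}\,n\log(4n)+2n^2\eta\le\eps^2/2.\]
So the output is within $\eps/2$ of uniform.

It remains to replace the exact exit points by ones found with membership queries. Let $\xi=\eps/(4tn)$. We have $\Pr(U^{1/n}>1-\xi)\le n\xi$. Hence, except with probability $\eps/4$, every step starts from a point with $\|y\|_K\le1-\xi$. Since $\|e_v\|_K\le1$, the $v$-th coordinate of the exit point is then a number $c\in[\xi,2]$. With $O(\log(n/\eps))$ queries, bisection finds $c'$ such that $(1-\delta)c\le c'\le c$, where $\delta=\eta\eps/(4t)$. If $V$ is uniform on $[1-\eta,1]$, the laws of $cV$ and $c'V$ are within $\delta/\eta$ in total variation. So the exact and approximate procedures can be coupled to agree at all $t$ steps, except with a further probability $t\delta/\eta=\eps/4$. The total error is at most $\eps$, and the number of queries is $O(t\log(n/\eps))$.
\end{proof}

\section{Other bounds on the eigenvalues}\label{S:other}

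Theorem~\ref{contraction} places every eigenvalue $\lambda\ne1$ at distance at least $p/2$ from the unit circle. For the posets treated in~\cite{AKSa,PS}, the eigenvalues are combinations of the weights with coefficients $0$ and $\pm1$, and the distance is at least $p$. We have not been able to prove this stronger bound in general.

\begin{ques}
Is $|\lambda|\le1-p$ for every poset, all weights, and every eigenvalue $\lambda\ne1$ of $M$?
\end{ques}

The following family shows that no bound of the form $1-cp$ with a constant $c>1$ can hold. So the distance $p/2$ given by Theorem~\ref{contraction} is optimal up to a factor of two.

\begin{prop}\label{family}
Let $n=k+2\ge3$, and let $P$ have the covering relations $1\prec2\prec\cdots\prec k+1$ and $1\prec n$. Let $x_v=p$ for $v>1$ and $x_1=1-(k+1)p$. For each $\zeta\ne1$ with $\zeta^{k+1}=1$, the matrix $M$ has an eigenvalue $\lambda$ with
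\[|\lambda|=1-p\Bigl(1+\frac k2(1-\operatorname{Re}\zeta)\Bigr)+O(p^2)\qquad\text{as }p\to0\text{ with }k\text{ fixed}.\]
\end{prop}

\begin{proof}
A linear extension is determined by the number $i\in\{0,\ldots,k\}$ of letters between $1$ and $n$. Selecting $n$ leads to the state $k$. Selecting $1$ or one of these $i$ letters leads to $i-1$ modulo $k+1$. The other $k-i$ selections do nothing. So $M$ is obtained by adding $p$ to every entry in column $k$ of a matrix $N$ whose nonzero entries are among
\[N(i,i)=(k-i)p,\qquad N(i,i-1)=x_1+ip.\]
The all-ones column vector is an eigenvector of $M$ with eigenvalue $1$ and of $N$ with eigenvalue $1-p$, and the two matrices agree modulo this vector. Therefore the remaining eigenvalues of $M$ are the roots other than $1-p$ of
\[\det(\lambda I-N)=\prod_{i=0}^k(\lambda-ip)-\prod_{i=0}^k(x_1+ip).\]
At $p=0$ the roots are the $(k+1)$-st roots of unity, and they are simple. Substituting $\lambda=\zeta(1+cp)+O(p^2)$ and comparing the terms linear in $p$ gives $c=-1-\frac k2(1-\bar\zeta)$.
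\end{proof}

For the root $\zeta\ne1$ closest to $1$, the quantity $k(1-\operatorname{Re}\zeta)$ tends to $0$ as $k\to\infty$. So $(1-|\lambda|)/p$ can be made arbitrarily close to $1$.

\begin{exa}
For $k=2$ we recover the poset of Example~\ref{running}, with $x_1=1-3p$. When $p$ is small, the two eigenvalues other than $1$ are complex conjugates with $|\lambda|^2=(1-3p)(1-2p)$. Thus $|\lambda|=1-\frac52p+O(p^2)$, in agreement with Proposition~\ref{family}.
\end{exa}

\begin{thebibliography}{LPST26}

\bibitem[AKS14a]{AKSa} A.~Ayyer, S.~Klee, and A.~Schilling. Combinatorial Markov chains on linear extensions. \emph{J. Algebraic Combin.} 39 (2014), 853--881.

\bibitem[AKS14b]{AKSb} A.~Ayyer, S.~Klee, and A.~Schilling. Markov chains for promotion operators. In \emph{Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics}, Fields Inst. Commun. 71, Springer, 2014, 285--304.

\bibitem[ALZ24]{ALZ} F.~Ascolani, H.~Lavenant, and G.~Zanella. Entropy contraction of the Gibbs sampler under log-concavity. arXiv:2410.00858.

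\bibitem[ASST15]{ASST} A.~Ayyer, A.~Schilling, B.~Steinberg, and N.~M. Thi\'ery. Markov chains, $\mathcal R$-trivial monoids and representation theory. \emph{Internat. J. Algebra Comput.} 25 (2015), 169--231.

\bibitem[AST17]{AST} A.~Ayyer, A.~Schilling, and N.~M. Thi\'ery. Spectral gap for random-to-random shuffling on linear extensions. \emph{Exp. Math.} 26 (2017), 22--30.

\bibitem[BD98]{BD} K.~S. Brown and P.~Diaconis. Random walks and hyperplane arrangements. \emph{Ann. Probab.} 26 (1998), 1813--1854.

\bibitem[BHR99]{BHR} P.~Bidigare, P.~Hanlon, and D.~Rockmore. A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements. \emph{Duke Math. J.} 99 (1999), 135--174.

\bibitem[Bro00]{Bro} K.~S. Brown. Semigroups, rings, and Markov chains. \emph{J. Theoret. Probab.} 13 (2000), 871--938.

\bibitem[Fil96]{Fil} J.~A. Fill. An exact formula for the move-to-front rule for self-organizing lists. \emph{J. Theoret. Probab.} 9 (1996), 113--160.

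\bibitem[Hen72]{Hen} W.~J. Hendricks. The stationary distribution of an interesting Markov chain. \emph{J. Appl. Probab.} 9 (1972), 231--233.

\bibitem[Kno57]{Kno} H.~Knothe. Contributions to the theory of convex bodies. \emph{Michigan Math. J.} 4 (1957), 39--52.

\bibitem[LPST26]{LPST} Y.~P. Liu, R.~Peng, A.~Stepin, and C.~Tang. Near-optimal oracle bounds for isotropic rounding. arXiv:2610.06706.

\bibitem[LZL+19]{LZLLX} A.~Liu, Z.~Zhao, C.~Liao, P.~Lu, and L.~Xia. Learning Plackett--Luce mixtures from partial preferences. In \emph{Proc. AAAI Conference on Artificial Intelligence}, 2019.

\bibitem[Pow26]{Pow} S.~Power. Non-uniform random scans in Gibbs sampling and CAVI. arXiv:2609.00408.

\bibitem[PS17]{PS} S.~Poznanovi\'c and K.~Stasikelis. Properties of the promotion Markov chain on linear extensions. arXiv:1708.03633.

\bibitem[Ros52]{Ros} M.~Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23 (1952), 470--472.

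\bibitem[RS20]{RS} J.~Rhodes and A.~Schilling. Upper bounds on mixing time of finite Markov chains. arXiv:2010.08879.

\bibitem[Tse63]{Tse} M.~L. Tsetlin. Finite automata and models of simple forms of behaviour. \emph{Russian Math. Surveys} 18 (1963), no.~4, 1--27.

\bibitem[Wan26]{Wan} H.~Wang. Optimal mixing of random-to-random shuffling on linear extensions. arXiv:2611.19829.

\end{thebibliography}

\end{document}
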